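# Undecidability of model checking continuous-time Markov chains against deterministic timed automata via cyclic order atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a continuous-time Markov chain is accepted by a deterministic timed automaton. This probability can be approximated to any precision, and one can decide whether it is 0 or 1. We show that comparing it with any other rational threshold in the unit interval is undecidable, already for four clocks and a fixed chain with one state. The same construction shows that equality of volumes and equality of entropies of deterministic timed automata are undecidable. Our main tools are the representation of clocks by registers over cyclic order atoms, and a counter model whose guards refer to both the past and the future of a run.

## 1 Introduction

Continuous-time Markov chains (CTMC) are the standard model of performance and dependability analysis. A basic result in their verification is the decidability of model checking for the logic CSL [ASSB00]. Requirements with several overlapping deadlines are beyond CSL. They are specified by a *deterministic timed automaton* (DTA) [AD94], and one asks for the probability $\Pr(\mathcal C\models\mathcal A)$ that the DTA $\mathcal A$ accepts a random path of the CTMC $\mathcal C$.

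This approach was introduced by Donatelli *et al.* [DHS09] for one clock and by Chen *et al.* [CHKM11] for many clocks. Whether the probability is 0 or 1 can be read off a finite graph [CHKM11], and the probability can be approximated with a guaranteed error [Fu13]. Neither result solves the *threshold problem*, which asks whether $\Pr(\mathcal C\models\mathcal A)>p$ for a rational $p$. No exact method is known beyond one clock (cf. the discussion in [BBB+14]), and to our knowledge decidability has been open since the problem appeared in 2009.

In this paper, we prove that the threshold problem is undecidable. The usual encodings of counter machines do not apply. The delays of a CTMC do not depend on the clocks, no player can choose them, and equality guards hold with probability zero. Moreover, the sequences of edges taken with positive probability form a regular language.

We start instead from the idea by which Clemente and Lasota [CL18] computed the reachability relation of timed pushdown automata. They replace each clock by a register holding the fractional part of the time of its last reset. The registers are points on a circle, and fractional constraints become constraints in the *cyclic order*
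$$K(a,b,c)\ \equiv\ a<b<c\ \vee\ b<c<a\ \vee\ c<a<b, \tag{1}$$
which is invariant under rotations. We run this translation in the opposite direction, and we equip it with a measure: a DTA observing a Poisson process can simulate a register automaton that draws uniformly random points on the circle.

**Contributions.** We show that the threshold problem is undecidable for every fixed rational $0<p<1$ and every comparison operator. The chain is the Poisson process of rate 1, and the DTA has one letter and four clocks.

The construction also applies to the *volume* and *entropy* of timed languages, introduced by Asarin and Degorre [AD09, ABD15]. It is undecidable whether two DTA have the same volumes, and whether they have the same entropy. Finally, if the specification may use a stack, then even acceptance with probability 1 is undecidable.

The proof consists of two translations. Their source is a *two-sided counter system*, in which one counter measures the past of a run, two counters measure its future, and guards are polynomial disequalities.

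First, we translate such a system into a *register sampler*, a random process over cyclic order atoms with output $-1$, $0$, or $1$. The counters are stored nowhere. They appear as factors in the probabilities of certain comparisons. Signed combinations of comparisons make incorrect runs cancel exactly, while a correct run leaves a positive expected output.

Secondly, we translate the sampler into a DTA. An ordinary clock is useless once it exceeds the largest constant, so every register must be overwritten regularly. This includes the register that serves as the origin of the circle. Invariance under rotations lets us overwrite it without disturbing the cancellation.

**Discussion.** With one clock, the acceptance probability solves a finite linear system whose coefficients are transient probabilities of CTMC [DHS09, CHKM11]. With more clocks it solves a system of integral equations [CHKM11, Fu13]. Similarly, the entropy is the logarithm of the spectral radius of an integral operator. It can be found symbolically for so-called 1½-clock automata, and numerically in general [ABD15]. Our results show that no exact algorithm covers four clocks in either setting. We leave the cases of two and three clocks open.

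Undecidability is known for stochastic timed games [BF09, ABK+16] and for probabilistic timed automata with clock-dependent probabilities [Spr17]. Those reductions use a player who chooses delays, and distributions that depend on clocks. Neither is available here. Nor can hardness be inherited from the specification language, since emptiness and inclusion of DTA are decidable [AD94].

Several ingredients are borrowed. The register view of clocks and identity (4) are taken from [CL18], where the former is traced to the reset-point semantics of [Dim02]. Turning one-sided errors into an exact simulation by one global count is a standard device for lossy counter machines [Sch10]. Lemma 9 is a special case of the hook formula for trees [Knu73], and Lemma 10 rests on the standard subdivision of an orthant along its diagonal. Simulating signed weights by probabilities goes back to Turakainen [Tur69]. Garrabrant and Pak [GP15] used cancellation, modulo 2, to prove undecidability of a counting problem on permutations. The new ingredients are the reading of *future* counters from probabilities, and its realisation with clocks that are all reset regularly.

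**Notations.** Let $\mathbb I=[0,1)$ be the real unit interval, seen as a circle. We write $\lfloor a\rfloor$ and $\{a\}$ for the integer and fractional parts of $a$, and $a\ominus b$ for $\{a-b\}$. For distinct $a,u,b\in\mathbb I$, the relation $K(a,u,b)$ holds iff $u\ominus a<b\ominus a$. The indicator of a condition $C$ is $\mathbf 1_C$. Logarithms are binary.

## 2 Two-sided counter systems

A *two-sided counter system* is a finite directed graph with an initial vertex and a different final vertex, which has no outgoing edges. Every edge $\tau$ carries

- an integer *rate* $\alpha_\tau\ge1$,
- a set $R_\tau\subseteq\{2,3\}$ of counters that *expire* on $\tau$, and
- a *guard* $G_\tau\in\mathbb Z[y_1,y_2,y_3]$.

By a *path* we mean a sequence of consecutive edges $\pi=\tau_1\cdots\tau_l$ from the initial to the final vertex. At position $i$, the *past counter* $y_1$ and the *future counters* $y_2,y_3$ have the values
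$$y_1(i)=\alpha_{\tau_1}+\dots+\alpha_{\tau_{i-1}},\qquad y_j(i)=\min\{i'\ge i\mid j\in R_{\tau_{i'}}\text{ or }i'=l\}-i\quad(j=2,3).$$
Thus a future counter is the number of edges left until it next expires. The path is *valid* if $G_{\tau_i}(y_1(i),y_2(i),y_3(i))\neq0$ for every $i$.

A disequality that is checked along a whole stretch of a path yields an inequality. Let $\Phi(U,r)=\prod_{s=0}^{29}(U-30r-s)$.

**Lemma 1.** *For integers $U\ge0$ and $n\ge1$, we have $\Phi(U,r)\ne0$ for all $r\in\{0,\dots,n-1\}$ if, and only if, $U\ge30n$.*

Without future counters the existence of a valid path is decidable, as it is for all polynomial programs with disequality guards [MS04]. Combining past and future changes this. The future counters can bound the length of each stretch from below in terms of the previous one, and the past counter can then check that none of these bounds has slack.

**Lemma 2.** *It is undecidable whether a two-sided counter system has a valid path.*

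Both lemmas are proved in Appendix A.1.

## 3 Deterministic timed automata

**The model.** A *guard* over a finite set of clocks is a conjunction of constraints $x\sim k$, where $x$ is a clock, $k\in\mathbb N$, and ${\sim}\in\{<,\le,\ge,>\}$. A DTA has finitely many locations, one of them initial and some of them final. Each of its finitely many edges carries a letter, a guard, and a set of clocks to reset. Edges with the same source and letter have disjoint guards. A DTA is *bounded* if every guard bounds every clock from above.

We only need a one-letter alphabet, so we omit letters. A timed word is then a sequence of delays between consecutive *events*.

**Semantics.** All clocks start at 0 and grow at rate 1. At each event the automaton takes the edge whose guard holds and performs its resets. If there is no such edge, it blocks. A finite word is accepted if its run ends in a final location, and an infinite word is accepted if its run visits one.

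**Remark 3** (Integer parts). For any $M$, the constraints $k\le x<k+1$ for $k<M$, together with $x\ge M$, partition the values of $x$. Hence a DTA can choose its next location and its resets as any function of its location and the integer parts of its clocks, truncated at $M$. We use nothing more. In particular, there are no silent edges and no diagonal or fractional constraints.

**Probability, volume, and entropy.** A CTMC generates a timed word with one event for each jump [CHKM11]. Let $\mathcal P$ be the chain with one state, exit rate 1, and a self-loop. (Two equally labelled states of exit rate 1 that jump to each other would do as well.) Its delays are independent and exponential, so its events form a Poisson process of rate 1.

For a bounded DTA $\mathcal A$, the *volume* $V_n(\mathcal A)$ is the Lebesgue measure of the set of accepted words in $\mathbb R_{\ge0}^n$. The *entropy* is $H(\mathcal A)=\limsup_n\frac1n\log V_n(\mathcal A)$ [ABD15].

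**Example 4.** With one clock, a DTA observing $\mathcal P$ can toss a fair coin [vN51]. It reads the delays in pairs. The result is heads if only the first delay is below 1, tails if only the second is, and otherwise it tries again. By rejection sampling, it can then toss a coin of any fixed rational bias, and it finishes almost surely.

As a second example, the DTA that accepts all words whose delays are below 2 has volumes $2^n$ and entropy 1.

**Main results.** Our main result settles the threshold problem.

**Theorem 5.** *Fix a rational $0<p<1$ and ${\sim}\in\{<,\le,=,\ge,>\}$. It is undecidable whether $\Pr(\mathcal P\models\mathcal A)\sim p$ for a given one-letter DTA $\mathcal A$ with four clocks.*

Since the thresholds 0 and 1 are decidable [CHKM11], this classifies all rational thresholds. The same construction gives the following.

**Theorem 6.** *For a given bounded one-letter DTA $\mathcal A$ with four clocks, it is undecidable whether $V_n(\mathcal A)=2^n$ for all $n$, whether $H(\mathcal A)=1$, and whether $H(\mathcal A)>1$.*

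By Example 4, equality of volumes and equality of entropies are therefore undecidable, even when one of the two automata is fixed.

Finally, extend DTA with an untimed stack on which edges push and pop, and accept when the stack becomes empty. Emptiness remains decidable [CL18], but the qualitative problem does not.

**Corollary 7.** *It is undecidable whether $\mathcal P$ is accepted with probability 1 by a given deterministic timed pushdown automaton, even with four clocks and one stack symbol.*

We prove the two theorems in Sections 4 and 5, and the corollary in Appendix A.2.

## 4 Register samplers

A *register sampler* has four registers $\hat x_0,\dots,\hat x_3$ with values in $\mathbb I$, initially 0, and finitely many states, one of which is initial. Some states are terminal and carry an *output* in $\{-1,0,1\}$. Every other state $q$ names at most one register to be overwritten. A *step* from $q$ proceeds as follows.

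1. A bit $b$ and a point $u\in\mathbb I$ are drawn uniformly and independently.
2. The tests $K(\hat x_0,u,\hat x_i)$ are evaluated for $i=1,2,3$.
3. The point $u$ is stored in the register named by $q$, if there is one.
4. The next state is chosen as a function of $q$, $b$, and the results of the tests.

The sampler is *$L$-renewing* if any $L$ consecutive steps, along any path of its state graph, overwrite every register. Let $T$ be the number of steps until termination, and let $\sigma$ be the output. The *bias* at time $n$ is
$$\beta_n=\mathbb E[\sigma\cdot\mathbf 1_{T=n}].$$

**Theorem 8.** *From a two-sided counter system $\mathcal S$ one can compute a number $L$ and an $L$-renewing sampler that terminates almost surely, such that $\beta_n\ge0$ for all $n$, and $\beta_n>0$ for some $n$ if, and only if, $\mathcal S$ has a valid path.*

The construction has three parts.

- **A** Probes read counters. The probability that a fresh point falls behind, or ahead of, a moving register contains a factor that counts past, or future, operations.
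- **B** The origin can be renewed. Moving $\hat x_0$ backwards has the same effect as moving the other three registers forwards.
- **C** Guards are signed sums of probes. Each path of $\mathcal S$ contributes to the bias a positive multiple of the product of its squared guards.

### (A) Probes read counters

We call $\hat x_0$ the *origin* and $i\in\{1,2,3\}$ a *track*. The *position* of track $i$ is $\xi_i=\hat x_i\ominus\hat x_0$. Whatever the registers contain, $v=u\ominus\hat x_0$ is uniform in $\mathbb I$ and independent of all earlier steps. The test $K(\hat x_0,u,\hat x_i)$ tells whether $v<\xi_i$. We ignore ties, which have probability zero.

Each of the following operations on track $i$ takes one step. If its requirement fails, the sampler stops with output 0.

- *Advance* $\mathsf A$: require $v>\xi_i$ and store $u$ in $\hat x_i$. The new position is $v$.
- *Backward probe* $\mathsf B$: require $v<\xi_i$.
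- *Forward probe* $\mathsf F$: require $v>\xi_i$.
- *Restart*: store $u$ in $\hat x_i$, with no requirement.

**Lemma 9.** *Apply the operations $w_1\cdots w_N$ to a track whose position is uniformly distributed. The probability that all of them succeed is*
$$\frac1{(N+1)!}\prod_{j:\,w_j=\mathsf B}j\quad\text{if } w\in\{\mathsf A,\mathsf B\}^*,\qquad\quad\frac1{(N+1)!}\prod_{j:\,w_j=\mathsf F}(N+1-j)\quad\text{if } w\in\{\mathsf A,\mathsf F\}^*.$$

*Proof.* In the first case, let $f_j(\xi)$ be the density of the position after $j$ operations, restricted to the event that they all succeed. Then $f_0=1$. An advance gives $f_j(\xi)=\int_0^\xi f_{j-1}$, and a probe gives $f_j(\xi)=\xi f_{j-1}(\xi)$. They map $\xi^{j-1}/(j-1)!$ to $\xi^j/j!$ and to $j\cdot\xi^j/j!$, respectively. Integrating $f_N$ over $\mathbb I$ gives the claim.

In the second case, let $g_j(\xi)$ be the probability that the *last* $j$ operations succeed from position $\xi$. Then $g_0=1$. If the $j$-th operation from the end is an advance, then $g_j(\xi)=\int_\xi^1g_{j-1}$. If it is a probe, then $g_j(\xi)=(1-\xi)g_{j-1}(\xi)$. This is the previous recurrence in the variable $1-\xi$, and we integrate $g_N$ over $\mathbb I$. ∎

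### (B) The origin can be renewed

For positions $\xi\in\mathbb I^3$, let $\mathrm{Box}(\xi)=\prod_{i=1}^3(\xi_i,1)$. Suppose that each of the three tracks is advanced once. The probability that this succeeds and ends in a measurable set $E\subseteq\mathbb I^3$ is $\mathrm{vol}(E\cap\mathrm{Box}(\xi))$.

These advances leave the origin untouched. We obtain the same effect by the following sequence of five steps, called a *rotation*.

1. Use the bits of two steps to choose $j\in\{1,2,3\}$, each with probability $1/4$. Otherwise stop with output 0.
2. Require $v>\xi_i$ for all three tracks, and store $u$ in the origin $\hat x_0$.
3. Advance the two tracks other than $j$.

**Lemma 10.** *From positions $\xi$, the probability that a rotation succeeds and ends in $E$ is $\frac14\mathrm{vol}(E\cap\mathrm{Box}(\xi))$.*

*Proof.* Fix $j$. In item 2, put $s=1-v$, which is uniformly distributed. The requirement says that $\xi_i+s<1$ for all $i$, and the new positions are $\xi_i+s$. After item 3, the positions $\xi'$ satisfy $\xi'_j=\xi_j+s$ and $\xi_i+s<\xi_i'<1$ for $i\ne j$.

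The map from $(s,(\xi'_i)_{i\neq j})$ to $\xi'$ preserves Lebesgue measure. It is a bijection from the successful outcomes onto
$$\{\xi'\in\mathrm{Box}(\xi)\mid \xi'_j-\xi_j<\xi'_i-\xi_i\text{ for both }i\ne j\}.$$
For $j=1,2,3$, these sets partition $\mathrm{Box}(\xi)$ up to a null set. ∎

### (C) Guards are signed sums of probes

Let $D$ bound the degrees of all the polynomials $G_\tau^2$, and let $c=D+2$. The polynomials
$$P_e(Y)=(cY+1)(cY+2)\cdots(cY+e),\qquad 0\le e\le D,$$
have degrees $0,\dots,D$, so they form a basis of the rational polynomials of degree at most $D$. Hence we can compute an integer $\lambda>0$ and integers $\gamma_{\tau,e}$, for $e=(e_1,e_2,e_3)\in\{0,\dots,D\}^3$, such that for every edge $\tau$
$$\lambda\,G_\tau^2=\sum_e\gamma_{\tau,e}\,P_{e_1}(y_1)P_{e_2}(y_2)P_{e_3}(y_3).\tag{2}$$
Choose $m$ with $2^m\ge\sum_{\tau,e}|\gamma_{\tau,e}|$.

**The construction.** The first four steps of the sampler overwrite its four registers, ignoring the tests. This makes $\xi$ uniform in $\mathbb I^3$. The sampler keeps in its state a vertex of $\mathcal S$, at first the initial one, and a sign, at first $+1$. It then repeats the following *round*.

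1. Use the bits of $m$ steps to select an edge $\tau$ leaving the current vertex and a tuple $e$, with probability $|\gamma_{\tau,e}|/2^m$. With the remaining probability, stop with output 0. Multiply the sign by the sign of $\gamma_{\tau,e}$.
2. Perform $e_1$ backward probes on track 1.
3. Perform a rotation.
4. Advance track 1 another $c\alpha_\tau-e_1-1$ times, and each track $j\in\{2,3\}$ another $c-e_j-1$ times.
5. Perform $e_j$ forward probes on each track $j\in\{2,3\}$.
6. Restart the tracks in $R_\tau$ and move to the target of $\tau$. If it is the final vertex, stop and output the sign.

A complete round takes $m+c(\alpha_\tau+2)+2+|R_\tau|$ steps, *regardless of $e$*. Let $T(\pi)$ be 4 plus the sum of these numbers over the edges of a path $\pi$.

**Lemma 11.** *There are constants $C_\pi>0$ such that, for every $n$,*
$$\beta_n=\sum_{\substack{\pi=\tau_1\cdots\tau_l\\T(\pi)=n}}C_\pi\prod_{i=1}^lG_{\tau_i}\bigl(y_1(i),y_2(i),y_3(i)\bigr)^2.\tag{3}$$

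*Proof.* The output is non-zero exactly when the sampler selects a path $\pi=\tau_1\cdots\tau_l$ together with tuples $e^1,\dots,e^l$, and all operations succeed. In that case $T=T(\pi)$.

Fix $\pi$ and the tuples. The bits that select them are independent of the randomness used by the operations, and they contribute the factor $\prod_i|\gamma_{\tau_i,e^i}|/2^m$. The operations depend on the registers only through the positions. So, by Lemma 10, we may replace each rotation by one advance on every track, at the price of a factor $4^{-l}$. Round $i$ then applies
$$\mathsf B^{e^i_1}\mathsf A^{c\alpha_{\tau_i}-e^i_1}\ \text{ to track }1,\qquad\mathsf A^{c-e^i_j}\mathsf F^{e^i_j}\ \text{ to track }j\in\{2,3\}.$$

Cut the operations of each track at its restarts, and call the pieces *lives*. Every life starts from a uniform position of its own and uses its own values $v$. Hence the lives succeed independently, and Lemma 9 applies to each of them. The length $N$ of a life depends on $\pi$ only.

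Track 1 has a single life, in which $c\,y_1(i)$ operations precede round $i$. The probes of round $i$ therefore contribute the factor $P_{e_1^i}(y_1(i))$. On track $j\in\{2,3\}$, the probes of round $i$ are followed by exactly $c\,y_j(i)$ operations of the same life. They therefore contribute $P_{e_j^i}(y_j(i))$.

Taking the sign into account, this choice of path and tuples adds to $\beta_{T(\pi)}$ the quantity
$$2^{-(m+2)l}\prod_{\text{lives}}\frac1{(N+1)!}\ \cdot\ \prod_{i=1}^l\gamma_{\tau_i,e^i}\prod_{j=1}^3P_{e^i_j}(y_j(i)).$$
Summing over the tuples and using (2) gives (3), with $C_\pi=(\lambda/2^{m+2})^l\prod_{\text{lives}}1/(N+1)!$. ∎

*Proof of Theorem 8.* Every summand of (3) is non-negative, and it is positive iff its path is valid. This proves the claims on the bias.

Each round stops the sampler with probability at least $1/4$, because of the choice made in the rotation. So the sampler terminates almost surely.

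A complete round overwrites the origin in item 3. It overwrites the other registers in item 4, since $c-e_j-1\ge1$ for $j=1,2,3$. If $\ell$ is the largest length of a round, then any $2\ell+4$ consecutive steps contain a complete round. Thus we can take $L=2\ell+4$. ∎

## 5 From register samplers to DTA

We now simulate the sampler of Theorem 8 with four clocks $x_0,\dots,x_3$. Together with Lemma 2, this will prove Theorems 5 and 6.

**Clocks as registers.** Some events, called *samples*, simulate the steps of the sampler. Let $t_1<t_2<\cdots$ be their times, and let $t_0=0$. A sample at time $t$ supplies the point $u=\{t\}$, and it resets $x_j$ iff the step overwrites $\hat x_j$. If $s_j$ is the time of the last reset of $x_j$, then $\hat x_j=\{s_j\}$, and at a sample $\{x_j\}=u\ominus\hat x_j$.

For distinct points, $K(\hat x_0,u,\hat x_j)$ is therefore equivalent to $\{x_0\}<\{x_j\}$. A DTA cannot test this directly. However, $x_0-x_j=s_j-s_0$ does not change between resets, and
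$$\lfloor x_0-x_j\rfloor=\lfloor x_0\rfloor-\lfloor x_j\rfloor-\mathbf 1_{\{x_0\}<\{x_j\}}.\tag{4}$$
Accordingly, the automaton stores $d_j=\lfloor s_j-s_0\rfloor$ for $j=1,2,3$, initially 0. It evaluates the $j$-th test as $\lfloor x_0\rfloor-\lfloor x_j\rfloor\ne d_j$.

When it resets $x_j$ with $j\ge1$, it sets $d_j:=\lfloor x_0\rfloor$. When it resets $x_0$, it sets $d_j:=-\lfloor x_j\rfloor-1$ for $j=1,2,3$. The latter update is correct unless $x_j$ is an integer, which will happen only on a null set.

**Windows.** Suppose that the sampler is in a non-terminal state $q$ after the $i$-th sample, where $i\ge0$. Let $j$ be the least index such that $q$ does not overwrite $\hat x_j$. Let $k$ be the integer part of $x_j$ at time $t_i$. The next sample must lie in the *window*
$$W_{i+1}=[\,s_j+k+3,\ s_j+k+5\,).$$
It supplies the bit $b=\lfloor x_j\rfloor-k-3$.

**Lemma 12.** *The following hold.*

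1. *$W_{i+1}$ has length 2, is determined by $t_1,\dots,t_i$, and lies in $(t_i+2,t_i+5)$. In particular, it begins after $W_i$ ends.*
2. *If $t_{i+1}$ is uniform in $W_{i+1}$, then $(b,u)$ is uniform in $\{0,1\}\times\mathbb I$.*
3. *At every sample, all clocks are below $5L$.*
4. *A DTA with clocks $x_0,\dots,x_3$ can tell whether an event after $t_i$ lies in $W_i$, between $W_i$ and $W_{i+1}$, in $W_{i+1}$, or after $W_{i+1}$. In the third case it can perform the next step of the sampler, correctly outside a null set.*

*Proof.* Item 1 follows from $t_i-1<s_j+k\le t_i$. For item 2, the map $t\mapsto\{t\}$ is a measure-preserving bijection from each half of the window onto $\mathbb I$. Item 3 holds because consecutive samples are less than 5 apart and the sampler is $L$-renewing.

For item 4, the location stores $q$, the numbers $d_1,d_2,d_3$, and the pairs $(j,k)$ that define $W_i$ and $W_{i+1}$. By item 3, these data range over a finite set. The clock that defines $W_i$ was not reset at $t_i$. Hence the end of $W_i$ and both ends of $W_{i+1}$ are recognised by guards. The bit, the tests, and the new data are functions of the stored data and of the integer parts of the clocks. We conclude by Remark 3. ∎

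*Proof of Theorem 5.* Let $\varepsilon=\min(p,1-p)$. The DTA $\mathcal A$ first computes a *result* $\sigma^*\in\{-1,0,1\}$. It uses the first event in each window as a sample, and it ignores the events between windows.

- If it sees a second event in a window, or finds that a window has passed without an event, then the result is 0.
- If the sampler terminates with output $\sigma$, then $\mathcal A$ waits for one more event. The result is 0 if this event still lies in the last window, and $\sigma$ otherwise.

At the event where the result becomes known, $\mathcal A$ resets $x_0$. It then tosses a coin of bias $p+\varepsilon\sigma^*$ as in Example 4, and accepts on heads. The delays after that event are independent of the past, so
$$\Pr(\mathcal P\models\mathcal A)=p+\varepsilon\,\mathbb E[\sigma^*].$$

By Lemma 12(1), the window $W_{i+1}$ is determined by the process up to the end of $W_i$, and it lies later. Conditionally on that history, the events in $W_{i+1}$ form a Poisson process. So $W_{i+1}$ contains exactly one event with probability $\theta=2e^{-2}$, and in that case the event is uniform in $W_{i+1}$. Since $\theta<1$, a result is reached almost surely.

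By Lemma 12(2) and (4), for $s=\pm1$ the result $s$ is obtained after exactly $n$ samples with probability $\theta^n\Pr(T=n,\sigma=s)$. Therefore
$$\Pr(\mathcal P\models\mathcal A)=p+\varepsilon\sum_{n}\theta^n\beta_n.\tag{5}$$

By Theorem 8, this exceeds $p$ if $\mathcal S$ has a valid path, and it equals $p$ otherwise. Lemma 2 now gives undecidability for $>$, $=$, and $\le$. For $<$ and $\ge$, use a coin of bias $p-\varepsilon\sigma^*$ instead. ∎

*Proof of Theorem 6.* We build a DTA $\mathcal B$ in which every location is final. While it simulates the sampler, it only has edges for an event in the next window, and that event is the next sample.

At the sample where the sampler terminates with output $\sigma$, it resets all clocks. It then allows one extra event, under the guard that all clocks are below $2+\sigma$. This event resets all clocks again and leads back to the initial location. By Lemma 12(3), the automaton can be taken to be bounded.

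The passage from delays to absolute times preserves volume, and integrating over a window is twice the expectation over a uniform point in it. Hence the words of length $n$ that consist of samples only have volume $2^n\Pr(T\ge n)$. Among them, those on which the sampler terminates at step $n$ with output $s$ have volume $2^n\Pr(T=n,\sigma=s)$. The extra event multiplies this by $2+s=2(1+s/2)$.

Put $v_n=V_n(\mathcal B)/2^n$ and $a_j=\Pr(T=j)+\beta_j/2$. Splitting a word after its first extra event, if it has one, gives $v_0=1$ and
$$v_n=\Pr(T\ge n)+\sum_{j=1}^{n-1}a_j\,v_{n-1-j}.\tag{6}$$

If $\mathcal S$ has no valid path, then all $\beta_j$ vanish, and (6) gives $v_n=1$ by induction. So $V_n(\mathcal B)=2^n$ for all $n$, and $H(\mathcal B)=1$.

Suppose that $\mathcal S$ has a valid path. Since all $\beta_j\ge0$, the same induction gives $v_n\ge1$. Since $T$ is almost surely finite and some $\beta_j$ is positive, we have $\sum_ja_j>1$. Choose $J$ and $\rho>1$ such that $\sum_{j\le J}a_j\rho^{-j-1}\ge1$.

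We claim that $v_n\ge\rho^{n-J}$ for all $n$. For $n\le J$ this follows from $v_n\ge1$. For $n>J$, induction and (6) give
$$v_n\ge\sum_{j\le J}a_j\rho^{n-1-j-J}\ge\rho^{n-J}.$$
Thus $H(\mathcal B)\ge1+\log\rho>1$, and in particular $V_n(\mathcal B)\ne2^n$ for some $n$. The theorem follows from Lemma 2. ∎

## A Appendix

### A.1 Missing proofs from Section 2

*Proof of Lemma 1.* For $0\le r<n$ and $0\le s<30$, the numbers $30r+s$ are exactly $0,\dots,30n-1$. ∎

*Proof of Lemma 2.* A two-counter machine is a finite graph with distinct initial and final vertices, whose edges are labelled by instructions $\mathsf{inc}_j$, $\mathsf{dec}_j$, and $\mathsf{zero}_j$ for $j=1,2$. It is undecidable whether some path from the initial to the final vertex can be executed from the counter values $(0,0)$ [Min67].

**Arithmetic encoding.** Encode the counter values $(c_1,c_2)$ after $i$ instructions by $n_i=2^{c_1}3^{c_2}5^i$. Assign a number $h$ to each instruction as follows.

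| instruction | $\mathsf{inc}_1$ | $\mathsf{inc}_2$ | $\mathsf{dec}_1$ | $\mathsf{dec}_2$ | $\mathsf{zero}_1,\ \mathsf{zero}_2$ |
|---|---|---|---|---|---|
| $n_i/n_{i-1}$ | $10$ | $15$ | $5/2$ | $5/3$ | $5$ |
| $h$ | $3$ | $2$ | $12$ | $18$ | $6$ |

Consider a path $\iota_1\cdots\iota_k$ of the machine, with numbers $h_1,\dots,h_k$. It can be executed iff there are positive integers $n_0=1,n_1,\dots,n_k$ such that, for $1\le i\le k$,

- (a) $2\nmid n_{i-1}$ if $\iota_i$ is labelled $\mathsf{zero}_1$, and $3\nmid n_{i-1}$ if $\iota_i$ is labelled $\mathsf{zero}_2$;
- (b) $h_in_i=30\,n_{i-1}$.

Indeed, (b) performs the updates, and the integrality of $n_i$ forbids decrementing a counter that is zero.

**The graph.** A path of the system $\mathcal S$ guesses a path $\iota_1\cdots\iota_k$ of the machine from its initial to its final vertex. It consists of *blocks* $0,\dots,k$. Block 0 has $n_0=1$ edge, and block $i\ge1$ has a nondeterministically chosen number $n_i\ge1$ of edges.

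During block $i$, the vertices of $\mathcal S$ remember $\iota_i$ and $\iota_{i+1}$, as far as they exist. They also remember the parity of $i$ and the number of edges taken in the block modulo 6. A block may end only if its length satisfies (a). This is a finite graph, and its paths realise all choices of $\iota_1\cdots\iota_k$ and $n_1,\dots,n_k$ that satisfy (a).

**The counters.** Put $h_0=0$. The edges of block $i$ have rate $30-h_i$, which is positive. On the last edge of block $i$, counter $y_2$ expires if $i$ is even, and counter $y_3$ expires if $i$ is odd. There are no other expirations.

Within block $i$, write $r$ for the counter that expires at its end and $r'$ for the other future counter. Along the block, $r$ takes the values $n_i-1,\dots,0$. If $i<k$, then $r'-r=n_{i+1}$ throughout the block. Throughout block $k$ we have
$$y_1+(30-h_k)(r+1)=\sum_{i=0}^k(30-h_i)\,n_i .$$

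**The guards.** The edges of block $i<k$ have the guard $\Phi\bigl(h_{i+1}(r'-r),\,r\bigr)$. The edges of block $k$ have the guard $\Phi\bigl(y_1+(30-h_k)(r+1),\,r\bigr)$. In both cases the first argument is non-negative and constant along the block. By Lemma 1, the path is valid iff
$$h_in_i\ge30\,n_{i-1}\quad(1\le i\le k)\qquad\text{and}\qquad\sum_{i=0}^k(30-h_i)\,n_i\ge30\,n_k .$$
The last inequality can be rewritten as $\sum_{i=1}^k(h_in_i-30\,n_{i-1})\le0$, while the others say that every term of this sum is non-negative. Together they are equivalent to (b). Hence $\mathcal S$ has a valid path iff the machine can reach its final vertex. ∎

### A.2 Proof of Corollary 7

Take the DTA of equation (5) with $p=1/2$. Almost surely it reaches a verdict, heads or tails, at some event. At that event, let it reset all clocks and start again, after pushing a symbol on heads or popping one on tails. The stack initially holds one symbol.

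The verdicts are independent, and each is heads with probability $p'=\Pr(\mathcal P\models\mathcal A)$. So the height of the stack performs a simple random walk, which hits 0 almost surely iff $p'\le1/2$. By (5) and Theorem 8, this holds iff $\mathcal S$ has no valid path, which is undecidable by Lemma 2. ∎
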